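\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}

\title{Topology of Complete Hypersurfaces of Small Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We use the heat equation together with Morse theory to show that the infimum of the entropy among connected, properly embedded hypersurfaces of $\Real^{n+1}$ that are not diffeomorphic to $\Real^n$ is $1+(\frac12+o(1))n^{-1/2}$. We also find the sharp asymptotic thresholds for being disconnected and for having homology in degree $k=o(n)$. Hyperboloids are asymptotically optimal in each case.
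\end{abstract}
\maketitle

\section{Introduction}
By a \emph{hypersurface} we mean a non-empty, smooth, properly embedded submanifold $\Sigma\subset\Real^{n+1}$ of dimension $n$ and without boundary. Its \emph{entropy}, introduced by Colding--Minicozzi \cite{CM}, is
\[
\lambda[\Sigma]=\sup_{y\in\Real^{n+1},\,t>0}F_{y,t}[\Sigma],\qquad
F_{y,t}[\Sigma]=(4\pi t)^{-\frac n2}\int_\Sigma e^{-\frac{|x-y|^2}{4t}}\,d\mathcal H^n .
\]
One always has $\lambda[\Sigma]\geq1$, with equality for hyperplanes. The entropies $\lambda_n$ of the round spheres $\Sph^n$ are less than $2$ and decrease to $\sqrt2$.

For closed hypersurfaces, much is known about how entropy controls topology. Bernstein--Wang \cite{BW1} and Zhu \cite{Zhu} showed that their entropy is at least $\lambda_n$. Bernstein--Wang \cite{BW2} proved that a closed hypersurface in $\Real^4$ with entropy at most $\lambda_2$ is diffeomorphic to $\Sph^3$. This was later strengthened to an isotopy \cite{BW3,CCMS,DH}. There are similar results for self-similar objects. Asymptotically conical self-shrinkers of entropy at most $\lambda_{n-1}$ are contractible \cite{BW2}, and closed self-shrinkers with non-trivial $k$-th homology have entropy at least $\lambda_k$ \cite{HW}. Non-flat regular minimal cones have entropy greater than $\sqrt2$ \cite{OAI}. All of these thresholds exceed $\sqrt2$.

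For a general non-compact hypersurface the mean curvature flow need not become singular, and so the arguments for closed hypersurfaces do not apply. The results closest to ours concern entropy near one. Chen \cite{Chen} proved that such hypersurfaces are Reifenberg flat, and Doan \cite{Doan} proved that regular cones with entropy near one have spherical links. In this article we determine how near to one the entropy has to be. The threshold is far below $\sqrt2$.

\begin{thm}\label{MainThm}
As $n\to\infty$,
\[
\inf\set{\lambda[\Sigma]:\Sigma\subset\Real^{n+1}\text{ connected, not diffeomorphic to }\Real^n}=1+\frac{1+o(1)}{2\sqrt n}.
\]
\end{thm}

No hypothesis is made on the curvature of $\Sigma$ or on its behavior at infinity. Theorem \ref{MainThm} is the case $k=1$ of the following result, which prices each degree of homology.

\begin{thm}\label{HomThm}
Let $1\leq k<n$ and set $\kappa=k/n$.
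\begin{enumerate}
\item There is an absolute constant $C$ so that, if $\Sigma\subset\Real^{n+1}$ is a hypersurface with
\[
\lambda[\Sigma]<1+\tfrac12\sqrt\kappa\,\bigl(1-C\kappa^{1/10}\bigr),
\]
then $H_j(\Sigma)=0$ for all $j\geq k$. If $k=1$, then each component of $\Sigma$ is diffeomorphic to $\Real^n$.
\item Fix $\kappa_0<1$. If $\kappa\leq\kappa_0$, then there is a hyperboloid $\Sigma\subset\Real^{n+1}$, diffeomorphic to $\Sph^k\times\Real^{n-k}$, with
\[
\lambda[\Sigma]^2\leq 1+\sqrt\kappa\,\bigl(1+C(\kappa_0)\,n^{-1/4}\log n\bigr).
\]
\end{enumerate}
In particular, for $k=o(n)$, the infimum of the entropy among hypersurfaces with $H_k\neq0$ is $1+(\frac12+o(1))\sqrt{k/n}$.
\end{thm}

\begin{rem}
Homology may be taken with any coefficients.
\end{rem}

Degree zero follows a different law.

\begin{thm}\label{ConnThm}
As $n\to\infty$,
\[
\inf\set{\lambda[\Sigma]:\Sigma\subset\Real^{n+1}\text{ disconnected}}=1+(1+o(1))\frac{\log n}{8n}.
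\]
\end{thm}

At the scale of Theorem \ref{MainThm}, every topological type appears. For each closed hypersurface $\Gamma\subset\Real^{d+1}$, Proposition \ref{ProductProp} embeds $\Gamma\times\Real^{n-d}$ in $\Real^{n+1}$ with entropy $1+O(n^{-1/2})$. For instance, every finitely presented group is the fundamental group of hypersurfaces whose entropies tend to one. So no bound on the entropy that is independent of the dimension, other than $\lambda=1$, restricts the fundamental group.

The lower bounds have two ingredients. To state them, call a smooth family of hypersurfaces $\set{N_t}_{t>0}$ an \emph{$(a,\beta)$-flow} if its space-time track is properly embedded in $\Real^{n+1}\times(0,\infty)$ and
\[
t|A|^2\leq a,\qquad \sqrt t\,|\mathbf V-\mathbf H|\leq\beta .
\]
Here $A$ is the second fundamental form, $\mathbf H$ is the mean curvature vector and $\mathbf V$ is the normal velocity. The first ingredient is a smoothing estimate with the optimal leading constant.

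\begin{thm}\label{SmoothThm}
There are absolute constants $\eps_0,C>0$ so that the following holds. If $\lambda[\Sigma]\leq1+\eps$ and $0<\eps\leq\eps_0$, then there is an $(a,6)$-flow $\set{N_t}_{t>0}$ with
\[
a=2\eps\,(1+C\eps^{1/5})
\]
so that each $N_t$ is diffeomorphic to $\Sigma$.
\end{thm}

The $N_t$ are level sets of a solution to the heat equation, as in one step of the Merriman--Bence--Osher scheme \cite{MBO}. Their curvature is estimated by Gaussian isoperimetry. For this we use the semigroup method of Bakry--Ledoux \cite{BL}, in the form given by Carlen--Kerce \cite{CK} and used for stability by Mossel--Neeman \cite{MN}, along with an estimate of Barchiesi--Brancolini--Julin \cite{BBJ}.

The second ingredient is topological. When $\beta=0$ it applies to immortal mean curvature flows.

\begin{thm}\label{FlowThm}
Let $1\leq k<n$, let $a>0$, and let $\set{N_t}_{t>0}$ be an $(a,\beta)$-flow in $\Real^{n+1}$ with
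\begin{equation}\label{FlowHyp}
a<\Bigl(1-2\beta\sqrt{a/k}\Bigr)\frac{\sqrt k}{\sqrt n-\sqrt k}.
\end{equation}
Then $H_j(N_t)=0$ for all $j\geq k$. If $k=1$, then each component of $N_t$ is diffeomorphic to $\Real^n$.
\end{thm}

The principle that a small scale-invariant curvature bound on an immortal flow forces Euclidean topology is familiar from the Ricci flow; see, e.g., \cite{HL}. The sharp constants here come from following critical points of the distance function one index at a time.

The two bounds in Theorem \ref{HomThm} agree only when $k/n\to0$. We conjecture that $H_k(\Sigma)\neq0$ always implies $\lambda[\Sigma]^2\geq1+\sqrt{k/n}$. At $k=n$ this is the bound $\sqrt2$ for closed hypersurfaces. We do not prove the conjecture for intermediate $k/n$, nor do we find the exact thresholds in a fixed dimension.

Section \ref{NotationSec} fixes notation and states the results we quote. Section \ref{SmoothSec} proves Theorem \ref{SmoothThm}, and Section \ref{FlowSec} proves Theorem \ref{FlowThm}. In Section \ref{ExampleSec} we estimate the entropy of hyperboloids. Finally, Section \ref{ProofSec} assembles the proofs of Theorems \ref{MainThm}, \ref{HomThm} and \ref{ConnThm}.

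\section{Notation and Background}\label{NotationSec}
Throughout, $n\geq2$. Unless stated otherwise, $C$ and $c$ are positive constants that do not depend on the dimension and may change from line to line. Norms of matrices are Hilbert--Schmidt norms.

\subsection{Gaussian perimeter}
Let $\gamma$ be the standard Gaussian measure on $\Real^{n+1}$. Let $\Phi$ be the standard normal distribution function on $\Real$ and let $\varphi=\Phi'$. Suppose $E$ is an open set that lies on one side of the hypersurface $\partial E$, and let $\nu$ be the inner unit normal. Set
\[
\mu_E=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}2}\,\mathcal H^n\lfloor\partial E,\qquad P(E)=\mu_E(\Real^{n+1}).
\]
When $P(E)<\infty$, set
\[
b(E)=\sqrt{2\pi}\int_Ex\,d\gamma=\int\nu\,d\mu_E,\qquad Q(E)=\sqrt{2\pi}\int_E(x\otimes x-I)\,d\gamma .
\]
A half-space through the origin has $P=|b|=1$. If $\gamma(E)=\frac12$, then $P(E)\geq1$ by the Gaussian isoperimetric inequality. The main theorem of \cite{BBJ}, at volume one half, reads as follows.

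\begin{thm}[Barchiesi--Brancolini--Julin]
There is an absolute constant $K$ so that, if $\gamma(E)=\frac12$, then $1-|b(E)|\leq K(P(E)-1)$.
\end{thm}

Hence, if $\gamma(E)=\frac12$ and $P(E)\leq1+\eps$ with $\eps\leq\frac1{2K}$, then $|b|\geq\frac12$ and the unit vector $e=b/|b|$ satisfies
\begin{equation}\label{TiltEqn}
|b|\geq1-C\eps,\qquad \int|\nu-e|^2\,d\mu_E=2(P-|b|)\leq C\eps .
\end{equation}

We also use Gaussian concentration. If $Z$ is a standard Gaussian vector and $X$ is a $1$-Lipschitz function of $Z$, then $\operatorname{Var}X\leq1$ and $\operatorname{Prob}(|X-\EE X|>S)\leq2e^{-S^2/2}$.

\subsection{The heat extension}
By mod $2$ intersection theory, every hypersurface $\Sigma$ bounds an open set $\Omega$ that lies on exactly one side of $\Sigma$ near each of its points. Let $u(y,t)$ be the bounded solution of the heat equation with initial data $\mathbf 1_\Omega$. For $E=(2t)^{-1/2}(\Omega-y)$ one has, at $(y,t)$,
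\begin{equation}\label{ScaleEqn}
u=\gamma(E),\quad F_{y,t}[\Sigma]=P(E),\quad \nabla u=\frac{b(E)}{\sqrt{4\pi t}},\quad \nabla^2u=\frac{Q(E)}{\sqrt{4\pi t}\sqrt{2t}} .
\end{equation}

\subsection{Recognizing Euclidean space}
We use the Brown--Stallings theorem, in the form given in \cite{Milnor}. If every compact subset of a smooth $n$-manifold lies in an open set diffeomorphic to $\Real^n$, then the manifold is diffeomorphic to $\Real^n$.

\section{Smoothing Hypersurfaces of Small Entropy}\label{SmoothSec}
\subsection{A second order isoperimetric inequality}
Fix $E$ with $\gamma(E)=\frac12$ and $P(E)<\infty$. Let $\mathcal L=\Delta-x\cdot\nabla$ and, for $s>0$, set
\[
f=e^{s\mathcal L}\mathbf 1_E,\quad h=\Phi^{-1}(f),\quad v=\nabla h,\quad w=\sqrt{1+|v|^2},\quad dm_s=\sqrt{2\pi}\,\varphi(h)\,d\gamma .
\]
By Mehler's formula, $\nabla f(x)=k_s\int_{E'}z\,d\gamma(z)$, where $k_s=(e^{2s}-1)^{-1/2}$ and $E'$ is a set with $\gamma(E')=f(x)$. Half-spaces maximize the length of the barycenter among sets of given measure. Hence
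\begin{equation}\label{LipEqn}
|v|\leq k_s .
\end{equation}
We have $\nabla f=\varphi(h)v$ and $\nabla^2f=\varphi(h)(\nabla^2h-h\,v\otimes v)$. The commutation rule $\nabla e^{s\mathcal L}=e^{-s}e^{s\mathcal L}\nabla$ therefore gives
\begin{equation}\label{MomentEqn}
\begin{gathered}
\int|v|\,dm_s\leq e^{-s}P(E),\qquad \int v\,dm_s=e^{-s}b(E),\\
\int(\nabla^2h-h\,v\otimes v)\,dm_s=e^{-2s}Q(E).
\end{gathered}
\end{equation}
The next lemma is due to Carlen--Kerce \cite{CK}. We include the computation.

\begin{lem}\label{CKLem}
Let
\[
D(s)=\int\Bigl(|\nabla^2h|^2-\frac{|\nabla^2h\,v|^2}{w^2}\Bigr)\frac{dm_s}{w}.
\]
Then $\int w\,dm_s\leq P(E)$ for all $s>0$, and $\int_0^\infty D(s)\,ds\leq P(E)-1$.
\end{lem}
\begin{proof}
From $\partial_sh=\mathcal Lh-h|v|^2$ one computes
\begin{align*}
(\partial_s-\mathcal L)\varphi(h)&=\varphi(h)|v|^2,\\
(\partial_s-\mathcal L)w&=-\frac{|\nabla^2h|^2}{w}+\frac{|\nabla^2h\,v|^2}{w^3}-|v|^2w-\frac{2h\,\nabla^2h(v,v)}{w},\\
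-2\nabla\varphi(h)\cdot\nabla w&=\frac{2\varphi(h)\,h\,\nabla^2h(v,v)}{w}.
\end{align*}
Hence,
\[
(\partial_s-\mathcal L)\bigl(\varphi(h)w\bigr)=-\frac{\varphi(h)}{w}\Bigl(|\nabla^2h|^2-\frac{|\nabla^2h\,v|^2}{w^2}\Bigr)\leq0 .
\]
For $s$ in a compact subset of $(0,\infty)$, the function $\varphi(h)w$ and its gradient are bounded. So we may integrate against $\gamma$, using cutoffs. This shows that $\Psi(s)=\int w\,dm_s$ satisfies $\Psi(s_1)-\Psi(s_2)=\int_{s_1}^{s_2}D$.

As $s\to\infty$, we have $h\to0$ and $v\to0$, so $\Psi\to1$. As $s\to0$, the total mass of $m_s$ tends to zero. Since $w\leq1+|v|$, \eqref{MomentEqn} gives $\limsup_{s\to0}\Psi\leq P(E)$.
\end{proof}

\begin{prop}\label{SecondOrderProp}
There is an absolute constant $\eps_0>0$ so that, if $\gamma(E)=\frac12$ and $P(E)\leq1+\eps$ with $0<\eps\leq\eps_0$, then
\[
|\Pi\,Q(E)\,\Pi|^2\leq4\eps\,(1+C\eps^{1/5}).
\]
Here $\Pi$ is the orthogonal projection onto $b(E)^\perp$.
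\end{prop}
\begin{proof}
Let $q=|\Pi Q\Pi|$, which we may take to be positive, and let $B=\Pi Q\Pi/q$. Then $|B|=1$ and $\langle Q,B\rangle=q$. Moreover, $|Bv|\leq|\Pi v|$ and $|B(v,v)|\leq|\Pi v|^2$.

By \eqref{LipEqn}, $|\Pi v|^2\leq2k_s(|v|-v\cdot e)$. Hence, by \eqref{MomentEqn} and \eqref{TiltEqn},
\begin{equation}\label{PerpEqn}
\int|\Pi v|^2\,dm_s\leq2k_s(P-|b|)\leq Ck_s\eps .
\end{equation}
As $h^4\varphi(h)$ is bounded, $\int h^4|\Pi v|^2\,dm_s\leq Ck_s^2$. So H\"older's inequality gives
\begin{equation}\label{HolderEqn}
\int|h|\,|\Pi v|^2\,dm_s\leq C\eps^{3/4}k_s^{5/4}.
\end{equation}

Let $\Lambda$ be the positive square root of $I-w^{-2}v\otimes v$, so that $\Lambda^{-2}=I+v\otimes v$. Writing $\langle\nabla^2h,B\rangle=\langle\nabla^2h\,\Lambda,B\Lambda^{-1}\rangle$, we obtain
\[
\langle\nabla^2h,B\rangle^2\leq\Bigl(|\nabla^2h|^2-\frac{|\nabla^2h\,v|^2}{w^2}\Bigr)\bigl(1+|Bv|^2\bigr).
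\]
Set $s_0=\eps^{1/4}$ and note that $k_s\leq(2s)^{-1/2}$. For $s\geq s_0$, Lemma \ref{CKLem} and \eqref{PerpEqn} give
\[
\int w\,(1+|Bv|^2)\,dm_s\leq1+\eps+C(1+k_s)k_s\eps\leq1+C\eps^{3/4}.
\]
Now pair the last identity of \eqref{MomentEqn} with $B$. The Cauchy--Schwarz inequality and \eqref{HolderEqn} yield
\[
e^{-2s}q\leq(1+C\eps^{3/4})\sqrt{D(s)}+C\eps^{3/4}k_s^{5/4}\qquad(s\geq s_0).
\]
Take norms in $L^2(s_0,\infty)$. As $\int_{s_0}^\infty k_s^{5/2}\,ds\leq Cs_0^{-1/4}$, Lemma \ref{CKLem} gives
\[
\tfrac12e^{-2s_0}q\leq(1+C\eps^{3/4})\sqrt\eps+C\eps^{3/4}s_0^{-1/8}\leq\sqrt\eps\,(1+C\eps^{7/32}).
\]
This proves the claim.
\end{proof}

\subsection{The level sets}
\begin{proof} (of Theorem \ref{SmoothThm})

Let $u$ be the heat extension of $\Sigma$ and set $N_t=\set{y:u(y,t)=\frac12}$. For $y\in N_t$, the set $E$ in \eqref{ScaleEqn} has $\gamma(E)=\frac12$ and $P(E)\leq1+\eps$. By \eqref{TiltEqn}, $\nabla u\neq0$ at $(y,t)$. So the $N_t$ form a smooth family with properly embedded track and unit normal $e=\nabla u/|\nabla u|$.

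By \eqref{ScaleEqn}, \eqref{TiltEqn} and Proposition \ref{SecondOrderProp},
\[
t|A|^2=t\,\frac{|\Pi\nabla^2u\,\Pi|^2}{|\nabla u|^2}=\frac{|\Pi Q\Pi|^2}{2|b|^2}\leq2\eps\,(1+C\eps^{1/5}).
\]
Next, $\mathbf V=-\frac{\Delta u}{|\nabla u|}e$ and $\mathbf H=-\frac{\Delta u-\nabla^2u(e,e)}{|\nabla u|}e$. Since $\int((x\cdot e)^2-1)^2\,d\gamma=2$, we have $|Q(e,e)|\leq2\sqrt\pi$. Hence
\[
\sqrt t\,|\mathbf V-\mathbf H|=\frac{|Q(e,e)|}{\sqrt2\,|b|}\leq6 .
\]
That $N_t$ is diffeomorphic to $\Sigma$ is shown in Appendix \ref{App}.
\end{proof}

For Theorem \ref{ConnThm} we also need to know that opposite sheets of $N_t$ are far apart.

\begin{lem}\label{SepLem}
In the setting above, suppose $y,y'\in N_t$ and $e(y)\cdot e(y')\leq0$. Then
\[
|y-y'|^2\geq4t\Bigl(\log\tfrac1\eps-C\sqrt{\log\tfrac1\eps}\Bigr).
\]
\end{lem}
\begin{proof}
After scaling, $t=\frac12$. Let $\mu_z=(2\pi)^{-n/2}e^{-|x-z|^2/2}\mathcal H^n\lfloor\Sigma$. Each of these measures has mass at most $1+\eps\leq2$. Let $G=\set{x\in\Sigma:|\nu-e(y')|\leq\frac12}$ and observe that $|\nu-e(y)|\geq\frac12$ on $G$. Applying \eqref{TiltEqn} at $y'$ and at $y$ gives $\mu_{y'}(G)\geq\frac12$ and $\mu_y(G)\leq C\eps$, provided $\eps_0$ is small.

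For $\theta\in(0,1)$, choose $z$ so that $y'=\theta y+(1-\theta)z$. Then
\[
\theta|x-y|^2+(1-\theta)|x-z|^2=|x-y'|^2+\frac\theta{1-\theta}|y-y'|^2 .
\]
By H\"older's inequality,
\[
\tfrac12\leq\exp\Bigl(\frac{\theta|y-y'|^2}{2(1-\theta)}\Bigr)\mu_y(G)^\theta\mu_z(G)^{1-\theta}\leq2\exp\Bigl(\frac{\theta|y-y'|^2}{2(1-\theta)}\Bigr)(C\eps)^\theta .
\]
That is, $\frac12|y-y'|^2\geq(1-\theta)\bigl(\log\frac1{C\eps}-\frac{\log4}\theta\bigr)$. Take $\theta=(\log\frac1\eps)^{-1/2}$.
\end{proof}

\section{Topology of Flows with Small Curvature}\label{FlowSec}
Fix an $(a,\beta)$-flow. Its speed satisfies
\begin{equation}\label{SpeedEqn}
|\mathbf V|\leq(\sqrt{na}+\beta)\,t^{-1/2}.
\end{equation}
So the normal trajectories exist for all $t>0$ and define diffeomorphisms $x_t:N\to N_t$, where $N=N_1$.

Suppose that \eqref{FlowHyp} holds. Set $\delta=2\beta\sqrt{a/k}$ and fix $\theta\in(\delta,1)$ so that
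\begin{equation}\label{ThetaEqn}
a<(\theta-\delta)\frac{\sqrt k}{\sqrt n-\sqrt k}.
\end{equation}
Given $x_0\in\Real^{n+1}$ and $R>0$, define
\[
r(t)=R\,t^{\theta/2},\qquad g_t=|x_t-x_0|^2-r(t)^2,\qquad W_t=\set{g_t\leq0}\subset N .
\]
The functions $g_t$ are proper, so each $W_t$ is compact. Call $(p,t)$ a \emph{tangency} if $g_t(p)=0$ and $dg_t(p)=0$. At a tangency, $\omega=(x_t(p)-x_0)/r$ is a unit normal to $N_t$, and
\begin{equation}\label{TangEqn}
\nabla^2g_t=2\bigl(I+r\langle A,\omega\rangle\bigr),\qquad\partial_tg_t=2r\,(\mathbf V\cdot\omega-r').
\end{equation}

The balls of radius $r(t)$ grow more slowly than the natural scale $\sqrt t$. The next lemma says that, even so, no tangency of high index can escape from them.

\begin{lem}\label{TangLem}
If $\nabla^2g_t$ has at least $k$ negative eigenvalues at a tangency, then $\partial_tg_t<0$ there.
\end{lem}
\begin{proof}
Let $\rho=r/\sqrt t$. By \eqref{TangEqn}, $k$ eigenvalues of $\langle A,\omega\rangle$ are at most $-1/r$. Hence $k/\rho^2\leq a$, and so $\beta\leq\delta\rho/2$. Applying the Cauchy--Schwarz inequality to the other $n-k$ eigenvalues gives
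\[
\sqrt t\;\mathbf V\cdot\omega\leq-\frac k\rho+\sqrt{(n-k)\Bigl(a-\frac k{\rho^2}\Bigr)}+\frac{\delta\rho}2 .
\]
Suppose that $\partial_tg_t\geq0$. Then the left side is at least $\sqrt t\,r'=\theta\rho/2$. With $\sigma=\theta-\delta$, this implies
\[
(n-k)a\geq\frac{(n-k)k}{\rho^2}+\Bigl(\frac{\sigma\rho}2+\frac k\rho\Bigr)^2=\frac{nk}{\rho^2}+\frac{\sigma^2\rho^2}4+\sigma k\geq\sigma\bigl(\sqrt{nk}+k\bigr).
\]
This contradicts \eqref{ThetaEqn}.
\end{proof}

\begin{proof} (of Theorem \ref{FlowThm})

Let $Y\subset N$ be compact. Choose $R$ so that $Y\subset W_1$ whenever $|x_0|<1$. As $\theta<1$, there is a $T>1$ with $r(T)^2<T/a$. Then $r(T)|A|<1$ on $N_T$, so every critical point of $g_T$ in $W_T$ is a non-degenerate local minimum.

We next choose $x_0$ generically. Let $e$ be a unit normal field along the flow and consider the maps
\[
\Theta_\pm:N\times(0,\infty)\to\Real^{n+1},\qquad\Theta_\pm(p,t)=x_t(p)\mp r(t)\,e(p,t).
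\]
The tangencies are exactly the preimages of $x_0$. At a tangency, $d\Theta_\pm$ is block triangular, with diagonal blocks $I+r\langle A,\omega\rangle$ and $\mathbf V\cdot\omega-r'$. By Sard's theorem, there is a regular value $x_0$ of both maps with $|x_0|<1$. We may also assume that $x_0$ is not in the null sets $\Theta_\pm(N\times\set{1,T})$.

With this choice there are finitely many tangencies with $1\leq t\leq T$, and none at $t=1$ or $t=T$. By \eqref{TangEqn}, $\nabla^2g_t$ is non-degenerate and $\partial_tg_t\neq0$ at each of them. These conditions, the index and the sign of $\partial_tg_t$ are stable under small perturbations of $g$. So, after adding small bump functions that are constant near the tangencies, we may assume that the tangencies occur at distinct times. By Morse theory, $W_T$ is a disjoint union of closed $n$-discs.

Between tangencies, $W_t$ moves by an ambient isotopy of $N$. Let $(p,t_*)$ be a tangency and denote by $W_-$ and $W_+$ the sets $W_t$ for $t$ just before and just after $t_*$. For small $\eta>0$ and $t$ near $t_*$, the function $g_t$ has exactly one critical point in $\set{|g_t|\leq\eta}$. Its critical value crosses zero at $t_*$ with velocity $\partial_tg_t(p)$. Hence, up to ambient isotopy, $W_-$ and $W_+$ are the two sets $\set{g_{t_*}\leq\pm\eta}$, in an order determined by the sign of this velocity. By Lemma \ref{TangLem}, one of the following holds up to ambient isotopy:
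\begin{enumerate}
\item $\partial_tg_t<0$ and $W_-\subset W_+$;
\item $\partial_tg_t>0$ and $W_-$ is obtained from $W_+$ by attaching a handle of index less than $k$.
\end{enumerate}

Let $j\geq k$. In case (2), $H_j(W_-,W_+)=0$, so $H_j(W_+)\to H_j(W_-)$ is onto. Thus, in both cases, the image of $H_j(W_-)$ in $H_j(N)$ is contained in the image of $H_j(W_+)$. As $H_j(W_T)=0$, the map $H_j(Y)\to H_j(N)$ vanishes. Since $Y$ was arbitrary, $H_j(N)=0$.

Now let $k=1$. Consider the property that each component of $W_t$ lies in a smoothly embedded closed $n$-disc in $N$. It holds at $t=T$. It passes from $W_+$ to $W_-$ in case (1). It also does so in case (2), because $W_-$ is then the disjoint union of $W_+$ and a disc. Hence it holds at $t=1$. So every compact connected subset of $N$ lies in a disc. By the Brown--Stallings theorem, each component of $N$ is diffeomorphic to $\Real^n$.
\end{proof}

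\section{The Entropy of Hyperboloids}\label{ExampleSec}
For $0\leq k<n$, write $l=n-k$ and $x=(x',x'')\in\Real^{k+1}\times\Real^l$. For $m>0$, let
\[
\Sigma_{k,m}=\set{|x'|^2=m^2|x''|^2+1},
\]
which is diffeomorphic to $\Sph^k\times\Real^l$. In this section $k\leq\kappa_0n$, the slope $m$ is bounded in terms of $\kappa_0$, and constants may depend on $\kappa_0$. We take $n$ large and set $S=\log n$.

\subsection{Reduction to the plane}
We may scale any Gaussian so that $t=\frac12$. The hyperboloid then becomes $\set{|x'|=g(|x''|)}$, where $g(r)=\sqrt{m^2r^2+\tau^2}$ for some $\tau>0$. Uniformly in $\tau$,
\begin{equation}\label{gEqn}
g\geq mr,\qquad0\leq g'\leq m,\qquad0\leq g''\leq m/r .
\end{equation}
Let $(y',y'')$ be the center of the Gaussian, and let $Z'$ and $Z''$ be standard Gaussian vectors. Denote by $p_1$ and $p_2$ the densities of $|y'+Z'|$ and $|y''+Z''|$, and by $\bar r_1$ and $\bar r_2$ their means. The quantity to be estimated is
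\[
F=\sqrt{2\pi}\int_0^\infty p_1(g(r))\,p_2(r)\sqrt{1+g'(r)^2}\,dr .
\]
Observe that $\sqrt{2\pi}\,p_1(\rho)$ is a Gaussian area of the $k$-sphere of radius $\rho$, and so is at most $2$. Hence, by concentration, the part of the integral outside
\[
J=[\bar r_2-S,\bar r_2+S]
\]
is at most $Ce^{-cS^2}$. Concentration also gives $\bar r_2^2\geq l-1$.

We first bound the logarithmic concavity of these densities. The inequality \eqref{AmosEqn} below is a known bound for ratios of Bessel functions \cite{Amos}.

\begin{lem}\label{RadialLem}
Let $d\geq1$ and $y\in\Real^{d+1}$. Let $e^{-U}$ be the density of $|y+Z|$ and let $\bar r$ be its mean. Then $U''(r)\leq1+d/r^2$ for all $r>0$. If, in addition, $r^2\geq d$ and $|r-\bar r|\leq\eta r$ with $r^{-2}\leq\eta\leq\frac1{28}$, then
\[
U''(r)\leq\Bigl(1-\frac d{2r^2}\Bigr)^{-1}+C\eta\,\frac d{r^2}.
\]
\end{lem}
\begin{proof}
Set $\alpha=r|y|$. Let $\vartheta\in[-1,1]$ be a random variable with density proportional to $(1-\vartheta^2)^{d/2-1}e^{\alpha\vartheta}$. In polar coordinates, $e^{-U}$ is a constant multiple of $r^de^{-r^2/2}$ times the normalizing constant of this density. Hence,
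\[
U''=1+\frac d{r^2}-\frac{\alpha^2}{r^2}\operatorname{Var}\vartheta ,
\]
which gives the first claim.

For the second, let $\psi=\EE\vartheta$, $\xi=1-\vartheta^2$, $\zeta=\alpha\xi-d\vartheta$ and $z=\alpha\psi\geq0$. Integrating by parts gives $\EE[\zeta\phi(\vartheta)]=-\EE[\xi\phi'(\vartheta)]$ for smooth $\phi$. Taking $\phi=1$, $\phi=\vartheta$ and $\phi=\zeta$, we obtain
\[
\alpha\,\EE\xi=d\psi,\qquad\EE[\zeta\vartheta]=-\EE\xi,\qquad\EE\zeta^2=\EE[\xi(2\alpha\vartheta+d)].
\]
The conditional mean of $\vartheta$ given $|\vartheta|$ is $|\vartheta|\tanh(\alpha|\vartheta|)$. This increases with $|\vartheta|$, while $\xi$ decreases. So Chebyshev's correlation inequality gives $\EE[\xi\vartheta]\leq\psi\,\EE\xi$.

As $\EE\zeta=0$, the Cauchy--Schwarz inequality now gives
\[
(\EE\xi)^2\leq\operatorname{Var}\vartheta\cdot\EE\zeta^2\leq\operatorname{Var}\vartheta\cdot(2z+d)\,\EE\xi .
\]
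That is, $\alpha^2\operatorname{Var}\vartheta\geq dz/(2z+d)$, and so
\begin{equation}\label{UEqn}
U''\leq1+\frac d{r^2}\cdot\frac{z+d}{2z+d}.
\end{equation}
The identity for $\phi=\vartheta$ may be written as $d=(d+1)\EE\xi+\alpha\EE[\xi\vartheta]$. The right side is at most $(d+1+z)\EE\xi$. Multiplying by $\alpha^2/d$ gives
\begin{equation}\label{AmosEqn}
z(z+d+1)\geq r^2|y|^2 .
\end{equation}
Finally, $\bar r^2\leq|y|^2+d+1$, so $|y|^2\geq r^2-d-3\eta r^2$. By \eqref{AmosEqn},
\[
\Bigl(z+\frac{d+1}2\Bigr)^2\geq\Bigl(r^2-\frac d2\Bigr)^2-3\eta r^4 .
\]
As $r^2-\frac d2\geq\frac12r^2$, this yields $z\geq r^2-d-7\eta r^2$. The last factor in \eqref{UEqn} is decreasing for $z>-d/2$, so it is at most $r^2/(2r^2-d)+C\eta$. The claim follows.
\end{proof}

\begin{lem}\label{ConvLem}
Let $p$ be a probability density on $\Real$, let $J'\subset J$ be measurable, and let $\frac12\leq\sigma_1^2\leq1$. Suppose that $p$ is smooth and positive, with $(-\log p)''\leq\sigma_1^{-2}$, on $[g(r)-S,g(r)+S]$ for each $r\in J'$. Then
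\[
\Bigl(\sqrt{2\pi}\int_{J'}p(g)\,p_2\sqrt{1+g'^2}\,dr\Bigr)^2\leq\frac{1+m^2}{\sigma_1^2+\frac12m^2}+C\frac{m^2S}{\sqrt n}+Ce^{-cS^2}.
\]
\end{lem}
\begin{proof}
By the first part of Lemma \ref{RadialLem}, $(-\log p_2)''\leq\sigma_2^{-2}$ within distance $mS$ of $J$, where $\sigma_2^2=\frac12-CS/\sqrt n$. Set
\[
\mu=g'(\bar r_2),\qquad\sigma^2=\sigma_1^2+\mu^2\sigma_2^2,\qquad v_1=\sigma_1^2/\sigma^2,\qquad v_2=\mu\sigma_2^2/\sigma^2 .
\]
Then $v_1\leq1$, $v_2\leq m$ and $v_1+\mu v_2=1$. By \eqref{gEqn}, $|g'-\mu|\leq CmS/\sqrt n$ on $J$.

Consider the map $(r,s)\mapsto(g(r)+sv_1,\,r-sv_2)$ on $J'\times[-S,S]$. It is injective, because $v_2g(r)+v_1r$ is strictly increasing. The absolute value of its Jacobian is $v_1+g'v_2\geq1-Cm^2S/\sqrt n$. Let $G(r,s)$ be the pullback of the product density $p\otimes p_2$. Then
\[
-\partial_s^2\log G\leq v_1^2\sigma_1^{-2}+v_2^2\sigma_2^{-2}=\sigma^{-2}.
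\]
So, by the inequality of arithmetic and geometric means,
\[
G(r,s)+G(r,-s)\geq2G(r,0)\,e^{-s^2/(2\sigma^2)}.
\]
As $p\otimes p_2$ has total mass one, integrating gives
\[
1\geq\Bigl(1-C\frac{m^2S}{\sqrt n}-Ce^{-cS^2}\Bigr)\sqrt{2\pi}\,\sigma\int_{J'}p(g)\,p_2\,dr .
\]
On $J$ we have $1+g'^2\leq1+\mu^2+Cm^2S/\sqrt n$. Finally, $(1+\mu^2)/(\sigma_1^2+\mu^2\sigma_2^2)$ increases with $\mu\in[0,m]$, since $\sigma_1\geq\sigma_2$. The claim follows.
\end{proof}

\subsection{The examples}
\begin{prop}\label{HypProp}
Let $1\leq k\leq\kappa_0n$, $\kappa=k/n$ and $m^2=\sqrt\kappa/(1-\sqrt\kappa)$. Then
\[
\lambda[\Sigma_{k,m}]^2\leq1+\sqrt\kappa\,\bigl(1+Cn^{-1/4}\log n\bigr).
\]
\end{prop}
\begin{proof}
Since $F\leq2\sqrt{1+m^2}$, it is enough to consider large $n$. Let $R^2=m^2l=\sqrt{kn}+k$. Then $R\geq n^{1/4}$ and
\[
\frac k{R^2}=\frac{\sqrt\kappa}{1+\sqrt\kappa}\leq\frac12 .
\]
By \eqref{gEqn}, $g\geq R-CS$ on $J$. In particular, $\rho^2\geq k$ for every $\rho$ within distance $S$ of $g(J)$.

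Let $J'=\set{r\in J:|g(r)-\bar r_1|\leq S}$. If $r\in J\setminus J'$ and $\rho=g(r)$, then $(-\log p_1)''\leq2$ on $[\rho-1,\rho+1]$ by Lemma \ref{RadialLem}. Hence $p_1(\rho)\leq C\int_{\rho-1}^{\rho+1}p_1$, which is at most $Ce^{-cS^2}$ by concentration. So $J\setminus J'$ contributes at most $Ce^{-cS^2}$ to $F$.

For $r\in J'$, the second part of Lemma \ref{RadialLem} applies on $[g(r)-S,g(r)+S]$ with $\eta=4S/R$. It shows that the hypothesis of Lemma \ref{ConvLem} holds for $p=p_1$ and
\[
\sigma_1^2=1-\frac k{2R^2}-C\frac{kS}{R^3}.
\]
The error terms $kS/R^3$, $m^2S/\sqrt n$ and $e^{-cS^2}$ are all at most $C\sqrt\kappa\,n^{-1/4}S$. For the main term,
\[
1+m^2=\frac1{1-\sqrt\kappa},\qquad1-\frac k{2R^2}+\frac{m^2}2=\frac1{1-\kappa},
\]
and the quotient of these two numbers is $1+\sqrt\kappa$. The estimate is uniform in the center and in $\tau$, which proves the claim.
\end{proof}

\begin{rem}
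The proof also allows $\tau=0$. So the same bound holds for the asymptotic cone of $\Sigma_{k,m}$, whose link is $\Sph^k\times\Sph^{n-k-1}$. In particular, the smallness constant in \cite{Doan} must tend to zero with the dimension.
\end{rem}

\begin{prop}\label{TwoSheetProp}
If $m^2=\frac{\log n}{2n}$, then $\lambda[\Sigma_{0,m}]\leq1+(1+o(1))\frac{\log n}{8n}$.
\end{prop}
\begin{proof}
We may assume that $y'=y\geq0$. Then $p_1(\rho)=\varphi(\rho-y)+\varphi(\rho+y)$. On $J$ we have $g\geq R$, where $R=m(\sqrt{n-1}-S)$ satisfies $R^2=\frac12\log n-o(1)$.

Suppose first that $y\geq R-1/S$. By Lemma \ref{ConvLem} with $\sigma_1=1$, the term $\varphi(\rho-y)$ contributes at most $1+(\frac14+o(1))m^2$ to the integral over $J$. The other term contributes at most
\[
Ce^{-(2R-1/S)^2/2}\leq C/n=o(m^2).
\]

Now suppose that $d=R-y\in(1/S,R]$. On $J$,
\[
\sqrt{2\pi}\,p_1(g)\leq e^{-d^2/2}+e^{-(2R-d)^2/2}.
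\]
If $d\leq1$, this is at most $1-\frac1{4S^2}+Cn^{-1/2}$. If $d\geq1$, it is at most $e^{-1/2}+Cn^{-1/4}$. In either case $F<1$ for large $n$.
\end{proof}

If one gives up the sharp constant, then the sphere may be replaced by any closed hypersurface.

\begin{prop}\label{ProductProp}
Let $\Gamma\subset\Real^{d+1}$ be a closed hypersurface. For $n>d$, there is a hypersurface in $\Real^{n+1}$, diffeomorphic to $\Gamma\times\Real^{n-d}$, with entropy at most $1+C(\Gamma)n^{-1/2}$.
\end{prop}
\begin{proof}
Constants in this proof depend on $\Gamma$. We first observe that $F_{y,t}[\Gamma]\leq1+Ct$ for all $y$ and $t$. Indeed, let $p\in\Gamma$ be a point nearest to $y$. Near $p$, write $\Gamma$ as the graph of a function $f$ over $T_p\Gamma$, so that $|\nabla f(\xi)|\leq C|\xi|$. On this graph $|x-y|\geq|\xi|$, so it contributes at most $1+Ct$. Elsewhere, $|x-y|\geq\frac12|x-p|\geq c$, and the contribution is at most $Ct$. Similarly, $\lambda[\Gamma]<\infty$.

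Let $m=n^{-1/4}$ and
\[
\Sigma=\set{\bigl(\sqrt{m^2|x''|^2+1}\;p,\;x''\bigr):p\in\Gamma,\ x''\in\Real^{n-d}}.
\]
Scale so that $t=\frac12$, and define $g$ as above. By the coarea formula and \eqref{gEqn},
\[
F\leq\sqrt{1+Cm^2}\;\EE\,F_{y',1/2}\bigl[\,g(|y''+Z''|)\,\Gamma\,\bigr].
\]
Outside an event of probability $Ce^{-cn}$, we have $g(|y''+Z''|)^2\geq cm^2n$. Hence
\[
F\leq(1+Cm^2)\Bigl(1+\frac C{m^2n}+Ce^{-cn}\Bigr)\leq1+Cn^{-1/2}.\qedhere
\]
\end{proof}

\section{The Entropy Thresholds}\label{ProofSec}
\begin{proof} (of Theorem \ref{HomThm})

Item (2) is Proposition \ref{HypProp}. For Item (1), let $\eps=\frac12\sqrt\kappa\,(1-C_1\kappa^{1/10})$, where $C_1$ is a large absolute constant, and suppose that $\lambda[\Sigma]<1+\eps$. As $\lambda[\Sigma]\geq1$, we have $\eps>0$. This forces $\kappa<C_1^{-10}$, and so $\eps\leq\eps_0$.

Theorem \ref{SmoothThm} gives an $(a,6)$-flow of hypersurfaces diffeomorphic to $\Sigma$ with
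\[
a\leq\sqrt\kappa\,\bigl(1-(C_1-C)\kappa^{1/10}\bigr).
\]
In particular, $12\sqrt{a/k}\leq12\kappa^{1/10}$. Since $\sqrt k/(\sqrt n-\sqrt k)\geq\sqrt\kappa$, the hypothesis \eqref{FlowHyp} holds once $C_1>C+12$. Theorem \ref{FlowThm} now gives the result.
\end{proof}

\begin{proof} (of Theorem \ref{MainThm})

The lower bound is Item (1) of Theorem \ref{HomThm} with $k=1$. The upper bound is Item (2), because $\Sph^1\times\Real^{n-1}$ is connected and is not diffeomorphic to $\Real^n$.
\end{proof}

\begin{proof} (of Theorem \ref{ConnThm})

The upper bound is Proposition \ref{TwoSheetProp}. For the lower bound, fix $\delta\in(0,1)$ and let $\eps=(1-\delta)\frac{\log n}{8n}$. Suppose that $\Sigma$ is disconnected and $\lambda[\Sigma]\leq1+\eps$. For large $n$, let $\set{N_t}$ be the flow constructed in the proof of Theorem \ref{SmoothThm}.

Follow two points on different components of $N_1$ along their normal trajectories. By \eqref{SpeedEqn}, for each $t\geq1$ we obtain points on different components of $N_t$ at distance at most
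\[
d(t)=d_1+4(\sqrt{na}+6)\sqrt t ,
\]
where $d_1$ is their distance at time one. Let $y_0$ be one of these points and let $Y$ be its component.

Let $y'$ be a point of the closed set $N_t\setminus Y$ nearest to $y_0$. Then the segment from $y_0$ to $y'$ is normal to $N_t$ at $y'$. Let $y$ be the last point of $Y$ on this segment. Between $y$ and $y'$ the function $u-\frac12$ does not vanish. So the derivatives of $u$ along the segment at $y$ and at $y'$ have non-positive product. As $e(y')$ is parallel to the segment, this means that $e(y)\cdot e(y')\leq0$.

Apply Lemma \ref{SepLem}, use $|y-y'|\leq d(t)$, and let $t\to\infty$. This gives
\[
16(\sqrt{na}+6)^2\geq4\Bigl(\log\tfrac1\eps-C\sqrt{\log\tfrac1\eps}\Bigr).
\]
As $n\to\infty$, the left side is $(4(1-\delta)+o(1))\log n$ and the right side is $(4+o(1))\log n$. This is a contradiction for large $n$.
\end{proof}

\appendix
\section{}\label{App}
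We show that the level sets $N_t=\set{u(\cdot,t)=\frac12}$ in the proof of Theorem \ref{SmoothThm} are diffeomorphic to $\Sigma$. Some care is needed, as $\Sigma$ need not have bounded geometry. Constants here may depend on $n$. Let $\mathcal N$ be the space-time track, and recall that $|\mathbf V|\leq Ct^{-1/2}$ by \eqref{SpeedEqn}.

Fix $L$ so that the heat kernel at time $t$ gives mass greater than $\frac12$ to the ball of radius $L\sqrt t$. Then $N_t$ lies within distance $L\sqrt t$ of $\Sigma$. As $t\to0$, the sets $t^{-1/2}(\Omega-p)$ converge to half-spaces, locally uniformly in $p\in\Sigma$. So the functions $\xi\mapsto u(p+\sqrt t\,\xi,t)$ converge in $C^1_{loc}$ to $\Phi(\xi\cdot\nu(p)/\sqrt2)$.

Hence there is a smooth function $\tau:\Sigma\to(0,1)$ so that, for $t<\tau(p)$, the segment $\set{p+s\nu(p):|s|\leq L\sqrt t}$ has the following properties:
\begin{enumerate}
\item It lies in a tubular neighborhood of $\Sigma$, and $p$ is the unique nearest point of $\Sigma$ to each of its points.
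\item It meets $N_t$ in exactly one point $p+\zeta(p,t)\nu(p)$, and $e\cdot\nu(p)\geq\frac12$ there.
\end{enumerate}
The map $(p,t)\mapsto(p+\zeta\nu,t)$ is then a diffeomorphism from $\set{t<\tau(p)}$ onto an open subset of $\mathcal N$. Over any compact subset of $\Real^{n+1}$, this open set contains all points of $\mathcal N$ with $t$ sufficiently small. Let $X_0$ be the image of $\partial_t$ under this map. Its spatial part has length $|\partial_t\zeta|\leq2|\mathbf V|$.

Let $\chi$ be a cutoff function of $t/\tau(p)$ that equals one when $t\leq\frac13\tau(p)$ and vanishes when $t\geq\frac23\tau(p)$. As $\Sigma$ is proper, $\chi$ extends by zero to a smooth function on $\mathcal N$. The vector field
\[
X=\chi X_0+(1-\chi)(\partial_t+\mathbf V)
\]
is tangent to $\mathcal N$ and satisfies $dt(X)=1$. Its spatial part has length at most $Ct^{-1/2}$, which is integrable at $t=0$. So every trajectory of $X$ exists for all $t>0$ and converges, as $t\to0$, to a point $p\in\Sigma$. For small $t$, the trajectory therefore follows $X_0$ and is given by $t\mapsto p+\zeta(p,t)\nu(p)$. Conversely, each $p\in\Sigma$ determines exactly one such trajectory. Sending $p$ to the position of its trajectory at time $t$ gives a bijective local diffeomorphism $\Sigma\to N_t$, as required.

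\end{document}
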